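\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On $q$-analogs of order polytopes and Stanley's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Stanley's inequality} says that the position of a fixed element in a random linear extension of a poset has a log-concave distribution. We prove that this remains true, for every naturally labeled poset and every $0<q\le 1$, when each linear extension $\pi$ is weighted by $q^{\ell(\pi)}$. Such a $q$-analog was previously known for descent classes and for posets of width two. The proof constructs a convex deformation of the order polytope whose normalized volume is the length generating function. We determine the equality cases and deduce a $q$-analog of the Kahn--Saks theorem on balanced pairs. For weak order intervals we also give a coefficientwise inequality, which settles a conjecture of Lee, Lesnevich, and Precup.
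\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P$ be a partial order on $[n]=\{1,\ldots,n\}$. A permutation $\pi=\pi_1\ldots\pi_n\in\mf S_n$ is a \emph{linear extension} of $P$ if $\pi_i<\pi_j$ whenever $i<_Pj$. We write $\cL(P)$ for the set of linear extensions, and call $P$ \emph{naturally labeled} if $\cL(P)$ contains the identity $e$. The \emph{length} $\ell(\pi)$ is the size of the inversion set
\[
\Inv(\pi)=\{(i,j) \mid i<j,\ \pi_i>\pi_j\}.
\]
For a fixed element $x\in[n]$, put
\begin{equation}\label{eq:N}
N_k(q)=\sum_{\substack{\pi\in\cL(P)\\ \pi_x=k}}q^{\ell(\pi)}.
\end{equation}
Stanley \cite{Stanley-AF} realized the numbers $N_k(1)$ as mixed volumes and deduced from the Aleksandrov--Fenchel inequality that
\begin{equation}\label{eq:stanley}
N_k(1)^2\ge N_{k-1}(1)N_{k+1}(1).
\end{equation}
This inequality is one of the central results on linear extensions; see the survey \cite{CP-survey}. Its equality cases were found by Shenfeld and van Handel \cite{SvH}, and new proofs and extensions were given in \cite{CP-atlas,LLO}. In particular, Chan and Pak \cite{CP-atlas} allow certain weights that depend only on the set of elements placed before $x$.

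Refinements of (\ref{eq:stanley}) by length are known for two families. The permutations with a given descent set are the linear extensions of a poset whose Hasse diagram is a path. Bencs \cite{Bencs} applied (\ref{eq:stanley}) to these posets to study the coefficients of descent polynomials, and Gaetz and Gao \cite{GG} proved the $q$-analog of this case, with $x=n$. Chan, Pak, and Panova \cite{CPP} proved a $q$-analog for posets of width two. Both proofs rely on the special shape of the poset. Stanley's argument does not apply as it stands, because the weight $q^{\ell(\pi)}$ is a step function on the order polytope and is not log-concave.

The main result of this paper is that
\begin{equation}\label{eq:main}
N_k(q)^2\ge N_{k-1}(q)N_{k+1}(q)\qquad(0<q\le1)
\end{equation}
for \emph{every} naturally labeled poset and every $x$. Any linear extension of a finite poset can serve as its labeling. So (\ref{eq:main}) says that Stanley's inequality holds for the \emph{Mallows measure} centered at any linear extension of any finite poset.

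The rest of Section \ref{sec:intro} recalls known facts. Example \ref{ex:sharp} shows that, in this generality, (\ref{eq:main}) extends neither to $q>1$ nor to a coefficientwise inequality.

Section \ref{sec:polytope} contains the main construction. Theorem \ref{thm:polytope} gives a piecewise linear map which shrinks the simplex of $\pi$ in the order polytope by the factor $q^{\ell(\pi)}$, and whose image is still convex.

In Section \ref{sec:stanley}, Theorem \ref{thm:main} establishes (\ref{eq:main}), Theorem \ref{thm:chain} extends it to chains of elements, and Theorem \ref{thm:equality} describes the equality cases. The same method answers a question of Chan and Pak (Proposition \ref{prop:weights}).

Section \ref{sec:weak} treats intervals in the weak order, where (\ref{eq:main}) holds for all $q>0$. Theorem \ref{thm:strong} is a coefficientwise inequality which contains the two earlier $q$-analogs and proves a conjecture of Lee, Lesnevich, and Precup \cite{LLP}. Section \ref{sec:balance} deduces from (\ref{eq:main}) that Mallows measures have balanced pairs.

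\subsection{Order polytopes and mixed volumes}

The \emph{order polytope} \cite{Stanley-polytopes} of $P$ is
\[
\cO(P)=\{t\in[0,1]^n\mid t_i\le t_j\text{ whenever }i<_Pj\}.
\]
It is triangulated by the simplices
\[
\Delta_\pi=\{t\in[0,1]^n\mid t_i\le t_j\text{ whenever }\pi_i<\pi_j\},\qquad \pi\in\cL(P),
\]
each of which has volume $1/n!$ and vertices in $\{0,1\}^n$.

For nonempty polytopes $K_0,\ldots,K_r\subset\R^d$ and $\lambda_i\ge0$, we have
\begin{equation}\label{eq:mixed}
\vol\Big(\sum_i\lambda_iK_i\Big)=\sum_{g_0+\cdots+g_r=d}d!\,V(K_0[g_0],\ldots,K_r[g_r])\prod_i\frac{\lambda_i^{g_i}}{g_i!}.
\end{equation}
Here $K[g]$ stands for $g$ copies of $K$, and the \emph{mixed volume} $V$ is nonnegative, symmetric, and Minkowski linear in each argument.

\begin{theorem}[Aleksandrov--Fenchel, see {\cite[\S7.3]{Schneider}}]\label{thm:AF}
Let $K,L\subset\R^d$ be polytopes and let $\mathcal C$ be a list of $d-2$ polytopes in $\R^d$. Then
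\[
V(K,L,\mathcal C)^2\ge V(K,K,\mathcal C)\,V(L,L,\mathcal C).
\]
\end{theorem}

It follows that the bilinear form $\langle\cdot,\cdot\rangle$ with matrix $(V(K_i,K_j,\mathcal C))_{i,j}$ has at most one positive eigenvalue. Indeed, if the form is nonzero and $y$ has positive entries, then $\langle y,y\rangle>0$. If $\langle y,w\rangle=0$, then Theorem \ref{thm:AF}, applied to the Minkowski combinations with coefficients $y$ and $y+\e w$ for small $\e>0$, gives $\langle w,w\rangle\le0$.

\subsection{Weak order and strong $q$-log concavity}\label{sec:background}

A nonnegative sequence $(a_k)$ is \emph{log-concave} if its support is an interval and $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$. A sequence of polynomials in $\R_{\ge0}[q]$ is \emph{strongly $q$-log concave} if its support is an interval and $a_ia_j-a_{i-1}a_{j+1}\in\R_{\ge0}[q]$ for all $i\le j$. For the sequence (\ref{eq:N}) the condition on the support is automatic, since it is well known that
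\begin{equation}\label{eq:support}
\{\pi_x\mid\pi\in\cL(P)\}=\{k\in\Z \mid |P_{<x}|+1\le k\le n-|P_{>x}|\}.
\end{equation}

The (left) \emph{weak order} on $\mf S_n$ is given by $u\le v$ if $\Inv(u)\subseteq\Inv(v)$. Its cover relations exchange two consecutive values, and its maximum is $w_0=n\ldots21$. The map $\pi\mapsto\pi u^{-1}$ is an isomorphism $[u,v]\to[e,vu^{-1}]$ which lowers length by $\ell(u)$ \cite[Proposition 3.1.6]{BB}. Every interval has the form $\cL(P)$, and the posets that arise are the following.

\begin{theorem}[Bj\"orner--Wachs {\cite[Theorem 6.8]{BW}}]\label{thm:BW}
The set $\cL(P)$ is a weak order interval if and only if, whenever $a<_Pc$ and the integer $b$ lies strictly between $a$ and $c$, we have $a<_Pb$ or $b<_Pc$.
\end{theorem}

\begin{ex}\label{ex:sharp}
Let $n=3$ and $x=2$. If the only relation is $1<_P3$, then $(N_1,N_2,N_3)=(q,1,q)$, which is not log-concave for $q>1$. If the only relation is $3<_P1$, then the sequence is $(q^2,q^3,q^2)$, so natural labeling is needed in (\ref{eq:main}). If $P$ is an antichain, then the sequence is $(q+q^2,\,1+q^3,\,q+q^2)$, and
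\[
N_2^2-N_1N_3=(1-q^2)(1-q^4)
\]
has negative coefficients.
\end{ex}

\section{$q$-analogs of order polytopes}\label{sec:polytope}

Fix $0<q\le1$. For $B\subseteq[n]$, let $R$ be a random subset of $B$ containing each element independently with probability $1-q$. For $t\in\R^n$ and $y\in\R$, define
\[
U_B(y)=\E\max\big(\{y\}\cup\{t_i\mid i\in R\}\big),\qquad
D_B(y)=\E\min\big(\{y\}\cup\{t_i\mid i\in R\}\big).
\]
We suppress $t$ from the notation. As functions of $y$, these are increasing piecewise linear bijections of $\R$. Away from the points $t_i$, their slopes are
\begin{equation}\label{eq:slopes}
U_B'(y)=q^{|\{i\in B\,\mid\, t_i>y\}|},\qquad D_B'(y)=q^{|\{i\in B\,\mid\, t_i<y\}|}.
\end{equation}

A \emph{growth order} is a listing of $[n]$ in which every initial segment is a set of consecutive integers. An example is $x,x+1,\ldots,n,x-1,\ldots,1$. Fix a growth order, and let $B_j$ be the set of elements listed before $j$. We call $j$ an \emph{up step} if it is larger than every element of $B_j$; this includes the first element. Otherwise $j$ is smaller than every element of $B_j$, and we call it a \emph{down step}. Define $\Phi:\R^n\to\R^n$ by $\Phi(t)=s$, where
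\[
s_j=\begin{cases}U_{B_j}(t_j)&\text{if $j$ is an up step,}\\ D_{B_j}(t_j)&\text{if $j$ is a down step.}\end{cases}
\]
This is a triangular change of variables in the style of Knothe \cite{Knothe}. It is a bijection, since the $t_j$ can be solved for one at a time in the growth order. The \emph{$q$-order polytope} of $P$, for the chosen growth order, is $\cO_q(P)=\Phi(\cO(P))$.

\begin{theorem}\label{thm:polytope}
The map $\Phi$ is linear on each $\Delta_\pi$, with determinant $q^{\ell(\pi)}$. If $P$ is naturally labeled, then $\cO_q(P)$ is a convex polytope, and
\[
n!\,\vol\cO_q(P)=\sum_{\pi\in\cL(P)}q^{\ell(\pi)}.
\]
\end{theorem}

\begin{ex}
Let $P$ be the antichain on $\{1,2\}$, with growth order $1,2$. Then $s_1=t_1$ and $s_2=qt_2+(1-q)\max(t_1,t_2)$. So $\cO_q(P)$ is the quadrilateral with vertices $(0,0)$, $(1,1-q)$, $(1,1)$, $(0,1)$, and its area is $(1+q)/2$.
\end{ex}

\begin{remark}
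For naturally labeled $P$ we have $\Delta_e\subseteq\cO_q(P)\subseteq[0,1]^n$. When $q$ is rational, membership in $\cO_q(P)$ can be tested in polynomial time by inverting $\Phi$. The volume algorithm of Dyer, Frieze, and Kannan \cite{DFK} therefore gives a fully polynomial randomized approximation scheme for $\sum_{\pi\in\cL(P)}q^{\ell(\pi)}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:polytope}}

In this subsection the independent variable is $s$, and $t=\Phi^{-1}(s)$. Thus $U_B(y)$ and $D_B(y)$ are functions of $(s,y)\in\R^{n+1}$.

\begin{lemma}\label{lem:convex}
Let $B$ be an initial segment of the growth order.
\begin{itemize}
\item[(a)] As functions of $(s,y)$, $U_B(y)$ is convex and $D_B(y)$ is concave.
\item[(b)] For $i\in B$, as functions of $s$, $U_B(t_i)$ is convex and $D_B(t_i)$ is concave.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|B|$. For $B=\emptyset$ both functions in (a) equal $y$, and (b) is vacuous. Suppose that the lemma holds for $B$, and let $j$ be the next element.

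We first show that $U_B(t_j)$ is convex and $D_B(t_j)$ is concave in $s$. Suppose that $j$ is an up step. Then $U_B(t_j)=s_j$ is linear. By (a), the set
\[
\{(s,y)\mid y\le t_j\}=\{(s,y)\mid U_B(y)\le s_j\}
\]
is convex, so $t_j$ is a concave function of $s$. Since $D_B(y)$ is concave in $(s,y)$ and increasing in $y$, the composition $D_B(t_j)$ is concave. Now suppose that $j$ is a down step. Then $D_B(t_j)=s_j$ is linear, and the set $\{y\ge t_j\}=\{D_B(y)\ge s_j\}$ is convex. Hence $t_j$ is convex, and so is the composition $U_B(t_j)$.

Put $B'=B\cup\{j\}$. Conditioning on whether the random subset contains $j$, and using that $U_B$ and $D_B$ are increasing, we obtain
\begin{align*}
U_{B'}(y)&=q\,U_B(y)+(1-q)\max\big(U_B(y),U_B(t_j)\big),\\
D_{B'}(y)&=q\,D_B(y)+(1-q)\min\big(D_B(y),D_B(t_j)\big).
\end{align*}
Since $0<q\le1$, these formulas prove (a) for $B'$. We now know that $U_B(t_i)$ is convex and $D_B(t_i)$ is concave for every $i\in B'$. So the same formulas with $y=t_i$ prove (b) for $B'$.
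\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
On $\Delta_\pi$, each maximum or minimum in the definition of $\Phi$ is attained at a fixed coordinate, so $\Phi$ is linear there. Its matrix is triangular with respect to the growth order. By (\ref{eq:slopes}), the diagonal entry at $j$ is $q^m$, where $m$ is the number of inversions of $\pi$ between $j$ and the elements of $B_j$. Each inversion is counted exactly once, so the determinant is $q^{\ell(\pi)}$. The volume formula follows.

For convexity, we check that the conditions defining $\cO(P)$ describe convex sets of points $s$. Let $i<_Pj$, so that $i<j$ by natural labeling. If $i\in B_j$, then $j$ is an up step, and
\[
t_i\le t_j\iff U_{B_j}(t_i)\le s_j.
\]
Otherwise $j\in B_i$, so $i$ is a down step, and
\[
t_i\le t_j\iff s_i\le D_{B_i}(t_j).
\]
Both conditions are convex by Lemma \ref{lem:convex}(b).

Next, $t_i\le U_{[n]}(t_i)\le\max_jt_j$ for every $i$. Hence $\max_it_i=\max_iU_{[n]}(t_i)$ is a convex function of $s$. Likewise $\min_it_i=\min_iD_{[n]}(t_i)$ is concave. So the condition $t\in[0,1]^n$ is convex as well.

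Thus $\cO_q(P)$ is convex. It is a finite union of simplices, so it is a polytope.
\end{proof}

\section{$q$-analogs of Stanley's inequality}\label{sec:stanley}

\begin{theorem}\label{thm:main}
Let $P$ be a naturally labeled poset on $[n]$, let $x\in[n]$, and let $0<q\le1$. Then the sequence $(N_k(q))_{k=1,\ldots,n}$ is log-concave.
\end{theorem}

We prove a more general statement about a chain $X=\{x_1<_P\cdots<_Px_r\}$. The \emph{gap vector} $g(\pi)=(g_0,\ldots,g_r)$ of $\pi\in\cL(P)$ is given by $g_i=\pi_{x_{i+1}}-\pi_{x_i}-1$, where $\pi_{x_0}=0$ and $\pi_{x_{r+1}}=n+1$. Put
\[
N(g;q)=\sum_{\substack{\pi\in\cL(P)\\ g(\pi)=g}}q^{\ell(\pi)},
\]
and let $\mathbf e_0,\ldots,\mathbf e_r$ be the standard basis of $\R^{r+1}$. We call $X$ \emph{adapted} if there is a growth order in which each $x_i$ is comparable in $P$ to all elements listed before it.

\begin{theorem}\label{thm:chain}
Let $X$ be an adapted chain in a naturally labeled poset, and let $0<q\le1$. There are polytopes $K_0,\ldots,K_r\subset\R^{n-r}$ such that
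\[
N(g;q)=(n-r)!\,V(K_0[g_0],\ldots,K_r[g_r])
\]
for all $g\in\Z_{\ge0}^{r+1}$ with sum $n-r$. Consequently, for all $i$ and $j$,
\[
N(g;q)^2\ge N(g+\mathbf e_i-\mathbf e_j;q)\,N(g-\mathbf e_i+\mathbf e_j;q).
\]
\end{theorem}

\begin{remark}
Every chain is adapted for some natural labeling: label first the elements $\le_Px_1$, then the remaining elements $\le_Px_2$, and so on, and use the growth order $1,\ldots,n$. So the case $q=1$ of Theorem \ref{thm:chain} is Stanley's theorem for arbitrary chains \cite{Stanley-AF}.
\end{remark}

The next result is the counterpart for $q<1$ of the equality conditions in \cite{SvH}. Its proof does not use the classification of extremals obtained there.

\begin{theorem}\label{thm:equality}
In the setting of Theorem \ref{thm:main}, suppose that $q<1$, $1<k<n$, and $N_k(q)>0$. The following are equivalent:
\begin{itemize}
\item[(a)] $N_k(q)^2=N_{k-1}(q)N_{k+1}(q)$.
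\item[(b)] There is a sign $\e\in\{\pm1\}$ such that, for every $\pi\in\cL(P)$ with $\pi_x=k$, both elements $j$ with $\pi_j=k\pm1$ are incomparable to $x$ and satisfy $\sgn(j-x)=\e$.
\end{itemize}
When they hold, $N_{k\pm1}(q)=q^{\pm\e}N_k(q)$.
\end{theorem}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:chain}}

The following lemma is Stanley's slicing argument \cite{Stanley-AF}, stated for a deformed order polytope.

\begin{lemma}\label{lem:slice}
Let $X$ be any chain in $P$. Let $\Psi:\cO(P)\to\R^n$ be an injective map with convex image which preserves the coordinates indexed by $X$. Suppose that $\Psi$ is linear on each $\Delta_\pi$, $\pi\in\cL(P)$, with determinant $W(\pi)>0$. Then there are polytopes $K_0,\ldots,K_r\subset\R^{n-r}$ such that, for all $g\in\Z_{\ge0}^{r+1}$ with sum $n-r$,
\[
\sum_{g(\pi)=g}W(\pi)=(n-r)!\,V(K_0[g_0],\ldots,K_r[g_r]).
\]
\end{lemma}

\begin{proof}
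For $s\in\R^n$, define
\[
\lambda(s)=(s_{x_1},\,s_{x_2}-s_{x_1},\,\ldots,\,s_{x_r}-s_{x_{r-1}},\,1-s_{x_r}).
\]
We identify each fiber of this affine map with $\R^{n-r}$ by forgetting the coordinates in $X$.

The image $K$ of $\Psi$ is convex and is the union of the simplices $\Psi(\Delta_\pi)$. So it is the convex hull of the points $\Psi(t)$ with $t\in\cO(P)\cap\{0,1\}^n$. Since $X$ is a chain, each such point satisfies $\lambda(\Psi(t))=\lambda(t)=\mathbf e_i$ for some $i$, and every $i$ occurs. Let $K_i\subset\R^{n-r}$ be the convex hull of the points with value $\mathbf e_i$. A convex combination of all these points lies over $(\lambda_0,\ldots,\lambda_r)$ exactly when the $i$th group has total weight $\lambda_i$ for each $i$. Hence the slice of $K$ over $(\lambda_0,\ldots,\lambda_r)$ is $\sum_i\lambda_iK_i$.

Let the $\lambda_i$ be positive with sum $1$. The corresponding slice of $\Delta_\pi$ is a product of simplices, of volume $\prod_i\lambda_i^{g_i(\pi)}/g_i(\pi)!$, and these slices have disjoint interiors. Because $\Psi$ preserves the coordinates in $X$, it multiplies the volume of this slice by $W(\pi)$. Therefore
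\[
\vol\Big(\sum_i\lambda_iK_i\Big)=\sum_{\pi\in\cL(P)}W(\pi)\prod_i\frac{\lambda_i^{g_i(\pi)}}{g_i(\pi)!}.
\]
Both sides are homogeneous of degree $n-r$, so we may compare coefficients with (\ref{eq:mixed}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Define $\Phi$ using a growth order which shows that $X$ is adapted. Let $t\in\cO(P)$ and $j\in X$. If $j$ is an up step, then every $i\in B_j$ is smaller than $j$ and comparable to it. So $i<_Pj$ and $t_i\le t_j$, which gives $s_j=U_{B_j}(t_j)=t_j$. If $j$ is a down step, then in the same way $s_j=D_{B_j}(t_j)=t_j$. By Theorem \ref{thm:polytope}, Lemma \ref{lem:slice} applies to $\Phi$ with $W(\pi)=q^{\ell(\pi)}$.

The inequality is trivial unless $i\ne j$ and $g_i,g_j\ge1$. In that case it is Theorem \ref{thm:AF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The chain $\{x\}$ is adapted, because there is a growth order starting with $x$. Since $N_k(q)=N((k-1,n-k);q)$, the result follows from Theorem \ref{thm:chain} and (\ref{eq:support}).
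\end{proof}

\subsection{Proof of Theorem \ref{thm:equality}}

We drop $q$ from the notation. Let $N_k^a$ be the part of the sum $N_k$ coming from those $\pi$ with $\pi_a=1$. For $k\ge2$, it vanishes unless $a\neq x$ and $a$ is minimal in $P$.

\begin{lemma}\label{lem:kernel}
Suppose that $1<k<n$ and $N_{k+1}=\rho N_k=\rho^2N_{k-1}>0$. Then $N_{k+1}^a=\rho N_k^a$ for every $a\in[n]$.
\end{lemma}

\begin{proof}
Fix $a$ and put $b=\min(a,x-1)$. Form a poset $P'$ by adding to $P$ a new minimal element $z$, with $z<_{P'}j$ if and only if $j>a$ or $j\ge_Px$. Give $z$ a label between $b$ and $b+1$. After renumbering, $P'$ is naturally labeled. The chain $z<_{P'}x$ is adapted, as is shown by any growth order beginning with $x,x-1,\ldots,b+1,z$.

Let $K_0,K_1,K_2\subset\R^{n-1}$ be the polytopes given by Theorem \ref{thm:chain} for this chain. Consider the form on $\R^3$ with
\[
\langle\mathbf e_i,\mathbf e_j\rangle=(n-1)!\,V(K_i,K_j,K_1[k-2],K_2[n-k-1]).
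\]
If $z$ comes first in a linear extension of $P'$, then it takes part in exactly $b$ inversions. Thus
\[
\langle\mathbf e_1,\mathbf e_1\rangle=q^bN_{k+1},\qquad
\langle\mathbf e_1,\mathbf e_2\rangle=q^bN_k,\qquad
\langle\mathbf e_2,\mathbf e_2\rangle=q^bN_{k-1}.
\]
If $z$ comes second, then the first element can be any minimal element $c\ne x$ of $P$ with $c\le a$. In this case $z$ takes part in $b_c$ inversions, where $b_c=b-1$ for $c\le b$ and $b_c=b+1$ for $c>b$. Thus
\[
\langle\mathbf e_0,\mathbf e_1\rangle=\sum_{c\le a}q^{b_c}N_{k+1}^c,\qquad
\langle\mathbf e_0,\mathbf e_2\rangle=\sum_{c\le a}q^{b_c}N_k^c.
\]

The vector $\xi=\mathbf e_1-\rho\,\mathbf e_2$ is orthogonal to $\mathbf e_1$ and $\mathbf e_2$, so $\langle\xi,\xi\rangle=0$. The form has at most one positive eigenvalue and $\langle\mathbf e_1,\mathbf e_1\rangle>0$, so it is negative semidefinite on $\mathbf e_1^\perp$. Hence $\xi$ is orthogonal to all of $\mathbf e_1^\perp$, and therefore to all of $\R^3$. Pairing $\xi$ with $\mathbf e_0$ gives
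\[
\sum_{c\le a}q^{b_c}\big(N_{k+1}^c-\rho N_k^c\big)=0.
\]
The lemma follows by induction on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Assume (b). Exchanging the values $k$ and $k\pm1$ injects the linear extensions with $\pi_x=k$ into those with $\pi_x=k\pm1$, and changes the length by $\pm\e$. So $N_{k\pm1}\ge q^{\pm\e}N_k$. By Theorem \ref{thm:main}, both inequalities are equalities. This proves (a) and the last assertion.

Now assume (a), and write $N_{k+1}=\rho N_k=\rho^2N_{k-1}$. We prove the following claim by induction on $n$: if $\pi\in\cL(P)$, $\pi_x=k$, and $\pi_j=k\pm1$, then $j$ is incomparable to $x$ and $\rho=q^{\sgn(j-x)}$. Since $q\ne1$, the claim implies (b).

Let $n=3$. Then $N_1,N_3>0$, so $x$ is incomparable to both other elements. If $x=1$ then $\rho=q$, and if $x=3$ then $\rho=q^{-1}$. If $x=2$, then (a) fails by Example \ref{ex:sharp}.

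Let $n\ge4$. Reversing both the order and the labels of $P$ replaces $\pi$ by $w_0\pi w_0$, $k$ by $n+1-k$, and $\rho$ by $\rho^{-1}$, and it changes the sign of $j-x$. So we may assume that $k\ge3$. For a minimal element $a\ne x$, we have $N_i^a=q^{a-1}N_{i-1}(P-a)$, where $P-a$ has the induced natural labeling. We assert that
\begin{equation}\label{eq:local}
\rho N_{k-1}^a\le N_k^a.
\end{equation}
This is clear if $N^a_{k-1}=0$. Otherwise $N_k^a>0$, because by (\ref{eq:support}) the support of $(N_i^a)_i$ is an interval ending at $n-|P_{>x}|\ge k+1$. Theorem \ref{thm:main} for $P-a$ and Lemma \ref{lem:kernel} then give
\[
(N_k^a)^2\ge N_{k-1}^aN_{k+1}^a=\rho N_{k-1}^aN_k^a,
\]
which proves (\ref{eq:local}).

Since $k-1\ge2$, the sum of (\ref{eq:local}) over all minimal $a\ne x$ reads $\rho N_{k-1}\le N_k$. This is an equality, so each (\ref{eq:local}) is an equality. Given $\pi$ with $\pi_x=k$, take $a=\pi^{-1}(1)$. Then $N_{k+1}^a=\rho N_k^a=\rho^2N_{k-1}^a>0$. The claim for $P-a$ at position $k-1$ now gives the claim for $\pi$.
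\end{proof}

\subsection{Order-reversing weights}

A function $\omega:P\to\R_{>0}$ is \emph{order-reversing} if $\omega(i)\ge\omega(j)$ whenever $i<_Pj$. Chan and Pak \cite[Theorem 1.35]{CP-atlas} proved Stanley's inequality for the weight $\prod_{\pi_j<\pi_x}\omega(j)$, and asked for a weighted version for chains \cite[Open Problem 9.8]{CP-survey}. A simpler deformation provides one.

\begin{prop}\label{prop:weights}
Let $X$ be any chain in any poset $P$, and let $\omega_1,\ldots,\omega_r$ be order-reversing. The conclusions of Theorem \ref{thm:chain} hold with $q^{\ell(\pi)}$ replaced by
\[
\prod_{i=1}^r\ \prod_{j\notin X,\ \pi_j<\pi_{x_i}}\omega_i(j).
\]
\end{prop}

Including the elements $j\in X$ in the product would only change the weight by a constant factor.

\begin{proof}
For $t\in\cO(P)$, put $y_0=0$, $y_i=t_{x_i}$, and $y_{r+1}=1$. For $j\notin X$, let $f_j$ be the continuous function on $[0,1]$ with $f_j(0)=0$ and with slope $w_{ji}=\omega_{i+1}(j)\cdots\omega_r(j)$ on $[y_i,y_{i+1}]$. Define $\Psi(t)=s$ by $s_{x_i}=y_i$, and $s_j=f_j(t_j)$ for $j\notin X$. This map is injective, and it is linear on each $\Delta_\pi$ with the stated weight as its determinant. By Lemma \ref{lem:slice}, it suffices to show that its image is convex.

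Each $f_j(y_i)$ is an affine function of $s_{x_1},\ldots,s_{x_r}$. So the defining inequalities of $\cO(P)$ which involve $0$, $1$, or an element of $X$ become affine inequalities in $s$. For $j<_Pj'$ outside $X$, the inequality $t_j\le t_{j'}$ becomes $f_{j'}(f_j^{-1}(s_j))\le s_{j'}$. The successive slopes $w_{j'i}/w_{ji}$ of $f_{j'}\circ f_j^{-1}$ weakly increase with $i$, since the weights are order-reversing. Hence
\[
f_{j'}(f_j^{-1}(s_j))=\max_{0\le i\le r}\Big(f_{j'}(y_i)+\frac{w_{j'i}}{w_{ji}}\big(s_j-f_j(y_i)\big)\Big),
\]
which is a convex function of $s$.
\end{proof}

\section{$q$-log concavity in weak order intervals}\label{sec:weak}

In this section $N_k(q)$ denotes the sum (\ref{eq:N}) taken over a weak order interval $[u,v]$.

\begin{cor}\label{cor:interval}
For every interval $[u,v]$, every $x\in[n]$, and every real $q>0$, the sequence $(N_k(q))_k$ is log-concave.
\end{cor}

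\begin{proof}
The map $\pi\mapsto w_0\pi$ sends intervals to intervals. It replaces $\ell(\pi)$ by $\binom n2-\ell(\pi)$ and $\pi_x$ by $n+1-\pi_x$, so we may assume that $q\le1$. Since $\pi_x=(\pi u^{-1})_{u_x}$, we may also assume that $u=e$. Now $[e,v]=\cL(P)$ for a naturally labeled poset $P$, and Theorem \ref{thm:main} applies.
\end{proof}

By Example \ref{ex:sharp}, a coefficientwise inequality requires a hypothesis on $x$, even for the interval $\mf S_3$.

\begin{theorem}\label{thm:strong}
If the function $\pi\mapsto\pi_x$ is weakly increasing or weakly decreasing on $[u,v]$, then $(N_k(q))_k$ is strongly $q$-log concave.
\end{theorem}

The hypothesis can be checked using the identity
\begin{equation}\label{eq:position}
\pi_x=x+|\{j\mid(x,j)\in\Inv(\pi)\}|-|\{i\mid(i,x)\in\Inv(\pi)\}|.
\end{equation}
In particular, it holds if $[u,v]=\cL(P)$ and $x$ is comparable in $P$ to all larger labels, or to all smaller labels. For example, let $P$ be a union of two chains, and label first one chain and then the other, each from bottom to top. Then $\cL(P)$ is an interval by Theorem \ref{thm:BW}, and every $x$ qualifies. This gives the $q$-Stanley inequality of \cite{CPP}, whose weight differs from $\ell$ by a constant.

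Now let $h$ be a sequence of integers with $h(i)>i$. Lee, Lesnevich, and Precup \cite{LLP} study the sets
\[
I_h(S,n)=\big\{\pi\in\mf S_n \;\big|\; \{(i,j)\in\Inv(\pi)\mid j\le h(i)\}=S\big\},
\]
which are descent classes when $h(i)=i+1$. They give two $q$-binomial expansions of the length generating function of $I_h(S,n)$, and conjecture strong $q$-log concavity for the coefficients \cite[Section 5]{LLP}. In their notation, these coefficients are the cases $(n,x)=(\mathbf j(S),\mathbf t(S))$ and $n=x=h(\mathbf m(S))$ of the following result. The case $h(i)=i+1$, $x=n$ is the theorem of Gaetz and Gao \cite{GG}.

\begin{cor}\label{cor:LLP}
If $I_h(S,n)\ne\emptyset$ and $x\le n\le h(x)$, then the polynomials
\[
\sum_{\substack{\pi\in I_h(S,n)\\ \pi_x=k}}q^{\ell(\pi)},\qquad k=1,\ldots,n,
\]
form a strongly $q$-log concave sequence.
\end{cor}

\begin{proof}
Call $i<j$ \emph{adjacent} if $j\le h(i)$. The set $S$ prescribes the order of $\pi_i$ and $\pi_j$ for each adjacent pair, so $I_h(S,n)=\cL(P)$ for the poset $P$ generated by these relations. In this poset $x$ is comparable to all larger labels. It remains to check the condition of Theorem \ref{thm:BW}.

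Let $a<_Pc$, and let $b$ lie strictly between $a$ and $c$. Choose a chain from $a$ to $c$ whose consecutive elements are adjacent. If $b$ is on this chain, we are done. Otherwise $b$ lies strictly between two consecutive elements $a'<_Pc'$ of the chain. Then $b$ is adjacent to the smaller of the integers $a',c'$, so it is comparable to $a'$ or to $c'$. In every case $a'<_Pb$ or $b<_Pc'$, and hence $a<_Pb$ or $b<_Pc$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}

The \emph{Lehmer code} of $\pi$ is the vector $c(\pi)\in\Z^{n+1}$ with $c_i(\pi)=|\{j\mid(i,j)\in\Inv(\pi)\}|$; in particular $c_{n+1}=0$. Its entries sum to $\ell(\pi)$. The code is a bijection from $\mf S_n$ to the vectors with $c_{n+1}=0$ and $0\le c_i\le n-i$ for $i\le n$.

\begin{prop}[Denoncourt {\cite[Section 2]{Denoncourt}}]\label{prop:code}
Put $v_{n+1}=n+1$. Then $\pi\le v$ if and only if
\[
c_i(\pi)-c_j(\pi)\le|\{p\mid i<p<j,\ v_p<v_i\}|
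\]
for all $1\le i<j\le n+1$ with $v_i<v_j$.
\end{prop}

We combine this description with a swapping argument of the kind used by Daykin, Daykin, and Paterson \cite{DDP} for order-preserving maps and by Sheffield \cite{Sheffield} for height functions.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
As in Corollary \ref{cor:interval}, we may assume that $u=e$. Applying the automorphism $\pi\mapsto w_0\pi w_0$ if necessary, we may assume that $\pi_x$ is weakly increasing. A cover relation which creates an inversion $(i,x)$ decreases $\pi_x$, so no element of $[e,v]$ has such an inversion. By (\ref{eq:position}), $\pi_x=x+c_x(\pi)$ on $[e,v]$.

By Proposition \ref{prop:code}, the codes of the elements of $[e,v]$ are the points with $c_{n+1}=0$ in a set of the form
\[
Z=\{c\in\Z^{n+1}\mid c_i-c_j\le d_{ij}\text{ for all }(i,j)\in E\}.
\]
The set $Z$ is invariant under translation by $\mathbf 1=(1,\ldots,1)$. Fix $a\le b$. It suffices to give an injection, preserving $c+c'$, from the pairs of these codes with $(c_x,c'_x)=(a-1,b+1)$ to the pairs with $(c_x,c'_x)=(a,b)$.

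Put $m=b-a+1$, $f=c+m\mathbf 1$, and $f'=c'$. Then $f,f'\in Z$, and
\[
f_x=b<b+1=f'_x,\qquad f_{n+1}=m>0=f'_{n+1}.
\]
Form a graph $G$ on $[n+1]$ by joining $i$ and $j$ whenever $(i,j)\in E$ and
\[
\max(f_i,f'_i)-\min(f_j,f'_j)>d_{ij}.
\]
For such an edge, either $f_i-f'_j>d_{ij}$ or $f'_i-f_j>d_{ij}$. The first inequality forces $f_i>f'_i$ and $f_j>f'_j$, and the second forces the opposite inequalities. So the sign of $f-f'$ is constant on each component of $G$. In particular, the component $C$ of $x$ does not contain $n+1$.

Exchange the entries of $f$ and $f'$ on $C$, obtaining $\tilde f$ and $\tilde f'$. The inequalities with both indices in $C$, or both outside $C$, still hold. The remaining inequalities hold because they do not give edges of $G$. So $\tilde f,\tilde f'\in Z$. Then $(\tilde f-m\mathbf 1,\tilde f')$ is a pair of codes with sum $c+c'$ and with entries $(a,b)$ at $x$. The pair $(\tilde f,\tilde f')$ defines the same graph $G$, so the exchange can be undone, and the map is injective.
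\end{proof}

\section{A $q$-analog of the Kahn--Saks theorem}\label{sec:balance}

Choose $\pi\in\cL(P)$ with probability proportional to $q^{\ell(\pi)}$, and put
\[
\delta(P,q)=\max_{i\ne j}\min\big(\Pr[\pi_i<\pi_j],\Pr[\pi_i>\pi_j]\big).
\]
Kahn and Saks \cite{KS} proved that $\delta(P,1)\ge3/11$ unless $P$ is a chain. The $\frac13$--$\frac23$ conjecture predicts the constant $1/3$; see \cite{ACPP} for recent progress.

\begin{theorem}\label{thm:balance}
If $P$ is naturally labeled and is not a chain, then for all $0<q\le1$,
\[
\delta(P,q)\ge\frac{q}{1+175q}.
\]
\end{theorem}

\begin{remark}
The first poset in Example \ref{ex:sharp} has $\delta(P,q)=q/(1+2q)$. So the bound is optimal up to an absolute constant for every $q$, and asymptotically optimal as $q\to0$. At $q=1$ our constant is much weaker than that of \cite{KS}. We do not know whether $\delta(P,q)\ge q/(1+2q)$ always holds.
\end{remark}

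For a random variable $Y$, write $Y^\pm=\max(\pm Y,0)$.

\begin{lemma}\label{lem:tail}
Let $Y$ be an integer random variable with a finitely supported log-concave distribution. Suppose that $\E Y^+\le A$ and $\E Y^-\le A$, and let $m\ge4A$ be a positive integer. Then $\Pr[Y\ge(2r+1)m]\le3^{-r}A/m$ for all integers $r\ge0$.
\end{lemma}

\begin{proof}
Tail sums of a log-concave sequence are log-concave, so the sequence $T_r=\Pr[Y\ge(2r+1)m]$, $r\ge-1$, is log-concave. Markov's inequality gives $T_{-1}\ge3/4$ and $T_0\le A/m\le1/4$. Hence $T_{r+1}\le T_r/3$ for all $r\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balance}]
Write $\delta=\delta(P,q)$. We may assume that $\delta<1/3$. Each pair of elements then has a preferred order, which occurs with probability greater than $2/3$. Any three such events have a common outcome, so the preferred orders form a total order $p_1,\ldots,p_n$. This order extends $P$.

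For $a<b$, let $F_{ab}$ be the event $\pi_{p_a}>\pi_{p_b}$, so that $\Pr[F_{ab}]\le\delta$. Put $Y_a=\pi_{p_a}-a$. By Theorem \ref{thm:main}, each $Y_a$ has a log-concave distribution. Let $A$ be the largest of the numbers $\E Y_a^\pm$, and put $m=\max(1,\lceil4A\rceil)$.

The variable $Y_a$ is the number of $b>a$ for which $F_{ab}$ occurs, minus the number of $b<a$ for which $F_{ba}$ occurs. Therefore
\begin{equation}\label{eq:displacement}
\E Y_a^+\le\sum_{b>a}\Pr[F_{ab}],\qquad \E Y_a^-\le\sum_{b<a}\Pr[F_{ba}].
\end{equation}
On $F_{ab}$ we have $Y_a-Y_b>b-a$. So if $b-a\ge(4r+2)m$, then Lemma \ref{lem:tail}, applied to $Y_a$ and $-Y_b$, gives $\Pr[F_{ab}]\le2\cdot3^{-r}A/m$. In (\ref{eq:displacement}), we use this bound when $(4r+2)m\le|b-a|<(4r+6)m$ with $r\ge4$, and the bound $\delta$ when $|b-a|<18m$. This yields
\[
A\le18m\delta+\sum_{r\ge4}8\cdot3^{-r}A=18m\delta+\frac4{27}A,
\]
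so $A\le22m\delta$.

If $m\ge2$, then $4A>m-1\ge m/2$. Hence $\delta>1/176\ge q/(1+175q)$.

If $m=1$, then $A\le22\delta$. Since $P$ is not a chain, $p_a$ and $p_{a+1}$ are incomparable for some $a$. We have $\Pr[Y_b\ne0]\le2A$ for every $b$, so
\[
\Pr[Y_a=Y_{a+1}=0]\ge1-4A\ge1-88\delta.
\]
Exchanging the values $a$ and $a+1$ maps this event injectively into $F_{a,a+1}$ and changes the length by $\pm1$. Thus $\delta\ge q(1-88\delta)$, which gives $\delta\ge q/(1+88q)$ and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPP} M.~Aires, S.~H. Chan, I.~Pak, and G.~Panova. Breaking the infinite barrier in the $\frac13$--$\frac23$ conjecture. arXiv:2609.30888.

\bibitem{Bencs} F.~Bencs. Some coefficient sequences related to the descent polynomial. arXiv:1806.00689.

\bibitem{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter Groups}. Springer, 2005.

\bibitem{BW} A.~Bj\"orner and M.~L. Wachs. Permutation statistics and linear extensions of posets. \emph{J. Combin. Theory Ser. A}, 58:85--114, 1991.

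\bibitem{CP-survey} S.~H. Chan and I.~Pak. Linear extensions of finite posets. \emph{EMS Surv. Math. Sci.}, 2025. arXiv:2311.02743.

\bibitem{CP-atlas} S.~H. Chan and I.~Pak. Log-concave poset inequalities. arXiv:2110.10740.

\bibitem{CPP} S.~H. Chan, I.~Pak, and G.~Panova. Extensions of the Kahn--Saks inequality for posets of width two. arXiv:2106.07133.

\bibitem{DDP} D.~E. Daykin, J.~W. Daykin, and M.~S. Paterson. On log concavity for order-preserving maps of partial orders. \emph{Discrete Math.}, 50:221--226, 1984.

\bibitem{Denoncourt} H.~Denoncourt. A refinement of weak order intervals into distributive lattices. arXiv:1102.2689.

\bibitem{DFK} M.~Dyer, A.~Frieze, and R.~Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM}, 38:1--17, 1991.

\bibitem{GG} C.~Gaetz and Y.~Gao. On $q$-analogs of descent and peak polynomials. \emph{European J. Combin.}, 97, 2021.

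\bibitem{KS} J.~Kahn and M.~Saks. Balancing poset extensions. \emph{Order}, 1:113--126, 1984.

\bibitem{Knothe} H.~Knothe. Contributions to the theory of convex bodies. \emph{Michigan Math. J.}, 4:39--52, 1957.

\bibitem{LLO} J.~Leake, K.~Lindberg, and S.~Oveis Gharan. Optimal trickle-down theorems for path complexes via $\mathcal C$-Lorentzian polynomials with applications to sampling and log-concave sequences. arXiv:2503.01005.

\bibitem{LLP} J.~Lee, N.~Lesnevich, and M.~Precup. Restricted inversion polynomials. arXiv:2511.05676.

\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.

\bibitem{Sheffield} S.~Sheffield. Random surfaces. \emph{Ast\'erisque}, 304, 2005.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel. The extremals of the Alexandrov--Fenchel inequality for convex polytopes. \emph{Acta Math.}, 231:89--204, 2023.

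\bibitem{Stanley-AF} R.~P. Stanley. Two combinatorial applications of the Aleksandrov--Fenchel inequalities. \emph{J. Combin. Theory Ser. A}, 31:56--65, 1981.

\bibitem{Stanley-polytopes} R.~P. Stanley. Two poset polytopes. \emph{Discrete Comput. Geom.}, 1:9--23, 1986.

\end{thebibliography}

\end{document}
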